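# Decremental Reachability in Planar Digraphs Without Reachability Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of a theorem of Italiano, Karczmarz, Łącki and Sankowski: single-source reachability and strongly connected components in a planar digraph can be maintained under edge deletions in near-linear total time. Our algorithm is deterministic, keeps the reachable set and the components explicitly, and takes $O(n\log^2 n)$ total time. The original bound was $O(n\log^2 n\log\log n)$.

The proof divides the graph into regions that are each bounded by one simple cycle. Reachability between the boundary vertices of such a region is determined by four integers per vertex, and these integers can be maintained by propagating maxima and minima.

## 1 Introduction

A dynamic graph algorithm keeps the answer to a question up to date while the graph changes. It is called *decremental* when the only changes are edge deletions, and it is then judged by the total time spent on all of them. We consider two basic problems of this kind on a digraph with $n$ vertices and $m$ edges. *Decremental single-source reachability* asks for the set of vertices reachable from a fixed source. *Decremental strong connectivity* asks for the partition into strongly connected components (SCCs).

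In general digraphs, the classical structure of Even and Shiloach [7] maintains single-source reachability in $O(mn)$ total time. Both problems can now be solved in $O(m\log^4 n)$ expected time, by Bernstein, Probst and Wulff-Nilsen [2], and in deterministic $m^{1+o(1)}$ time, by van den Brand et al. [3].

Better bounds hold for planar digraphs. Łącki [15] obtained $O(n\sqrt n)$ total time. Italiano, Karczmarz, Łącki and Sankowski [9] then solved both problems deterministically in $O(n\log^2 n\log\log n)$ total time with constant query time; see also Karczmarz's thesis [11]. Karczmarz [10] later achieved near-linear total update time for decremental transitive closure, with $\widetilde O(\sqrt n)$ query time. When insertions are allowed as well, the known planar bounds are polynomial per operation [5, 12, 13, 19].

The proof in [9] has three substantial components:

1. a structure theory for reachability matrices of vertices lying on several faces;
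2. an incremental transitive closure algorithm for such matrices, with a van Emde Boas tree for every source and every block of a matrix;
3. an expansion of the graph, carried out along a recursive decomposition, that makes the holes of all pieces simple and disjoint.

In this paper we prove the theorem without any of the three. We solve both problems deterministically in $O(n\log^2 n)$ total time with constant query time (Theorem 6.4). The same bound holds for the *switch-on reachability* problem at the core of [9] (Theorem 6.3). Apart from textbook material, we use only Miller's cycle separator theorem and dynamic trees. We do not treat the further applications given in [9].

**Overview.** Section 3 uses planar duality to reduce edge deletions to switch-on reachability. This reduction is from [9], and we include a proof.

Section 4 considers a *disk*, a region bounded by one simple cycle. We number its boundary vertices along the cycle. For each of them we record the smallest and the largest boundary vertex that it reaches, and the smallest and the largest that reaches it. This *summary* determines all reachability between the boundary vertices. The reason is that paths with alternating endpoints must meet, a fact used in [9] and earlier by Subramanian [19]. The encoding is borrowed from Bergeron, Chauve, de Montgolfier and Raffinot [1], who describe the common intervals of permutations by two arrays in the same way.

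Section 5 maintains the summary of a disk from the summaries of a few smaller disks that partition it. Every entry of a summary is a maximum or a minimum over reachable or reaching vertices, so no transitive closure is needed. It suffices to push labels forward until nothing changes.

Section 6 applies this step to a family of disks that runs from single faces up to complements of single faces. Reading off the answers from complements of pieces is also an idea of [9]. Section 7 builds the family. We start from a separator hierarchy with the three alternating balancing rounds of Klein, Mozes and Sommer [14]. We then work with its *holes and their complements* in place of its pieces, because these are automatically disks. The resulting family is related to bond carvings [17] and sphere cut decompositions [6].

## 2 Preliminaries

As in [9], the input has $n$ vertices and $O(n)$ edges, and may contain loops and parallel edges. Every vertex reaches itself. An edge of a digraph is *intra-SCC* if it lies on a directed cycle, and *inter-SCC* otherwise. The words *connected*, *component*, *cut*, *bridge* and *simple cycle* ignore edge directions.

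**Bonds and Duality.** A *bond* of a connected graph is an edge cut whose two sides are nonempty and connected. Every cut is a disjoint union of bonds. For a connected plane graph $G$ we write $G^*$ for the dual. If $e$ is a directed edge, its dual $e^*$ goes from the face on its left to the face on its right.

**Fact 2.1** (see [4, Section 4.6]). *A set of edges of a connected plane graph is a bond if and only if their duals form a simple cycle, possibly of length one or two. The two sides of the bond lie on the two sides of this cycle.*

**Fact 2.2.** *Let $S$ be a nonempty connected vertex set of a connected graph $G$, and let $K$ be a component of $G-S$. The edges with exactly one end in $K$ form a bond, and their other ends lie in $S$.*

Indeed, the complement of $K$ consists of $S$ and of components that are adjacent to $S$.

**Tools.** We use the following two deterministic results.

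**Theorem 2.3** (Miller [16]). *Consider a simple 2-connected plane graph with $N$ vertices and faces of size $O(1)$. Suppose the faces have nonnegative weights of total $W$, none exceeding $2W/3$. In $O(N)$ time one can find a simple cycle of length $O(\sqrt N)$ with weight at most $2W/3$ on each side.*

**Theorem 2.4** (dynamic trees; Sleator and Tarjan [18]). *A rooted forest on $m$ labelled nodes supports each of the following in $O(\log m)$ amortized time: changing the parent of a node, changing a label, and finding a node of minimum label on the path from a given node to a given ancestor.*

**Problem Definitions.** The two decremental problems were defined in Section 1. In the *switch-on reachability* problem we are given a planar digraph whose edges all start *off* and are then switched *on* one at a time. Each edge $uw$, whether on or off, must be reported as soon as $w$ reaches $u$ along edges that are on. All our time bounds include initialization.

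## 3 Reduction to Switch-On Reachability

We may assume that the input digraph is connected, by adding edges between its components and deleting them at the start. Let $G_0$ be this initial graph with a fixed plane embedding, and let $G$ be the current graph.

The switch-on instance consists of $G_0^*$ and a reversed copy of each of its edges. It is planar and has size $O(n)$. We begin by switching on every edge of $G_0^*$. Whenever an edge $e$ is deleted from $G$, we switch on the reversed copy of $e^*$.

**Lemma 3.1.** *An edge $e$ of $G$ is inter-SCC if and only if the head of $e^*$ reaches the tail of $e^*$ along edges that are on.*

*Proof.* Suppose $e=uv$ is inter-SCC. The set $S$ of vertices reachable from $v$ in $G$ is connected and avoids $u$. Let $K$ be the component of $G_0-S$ containing $u$. By Fact 2.2, the edges of $G_0$ between $K$ and $S$ form a bond, so their duals form a simple cycle through $e^*$.

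Traverse this cycle in the direction of $e^*$. All undeleted edges of the bond point from $K$ to $S$, so their duals are traversed forwards. The duals of deleted edges are on in both directions. This gives the required path.

Conversely, take a simple path of switched-on edges from the head of $e^*$ to its tail. The reversed copy of $e^*$ is off, so the path and $e^*$ together trace a simple cycle of $G_0^*$. The dual of every undeleted edge crossing this cycle is traversed forwards. Hence all these edges cross it in the same direction, and none of them lies on a directed cycle of $G$. ∎

A switch-on algorithm therefore tells us when each edge of $G$ becomes inter-SCC. The rest is bookkeeping, along the lines of [9, 15].

**Lemma 3.2.** *Suppose the edges of $G$ are reported as they become inter-SCC. In $O(n\log n)$ additional total time we can maintain an SCC identifier for every vertex, the vertex list of every SCC, and the set of vertices reachable from a fixed source $s$.*

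*Proof.* The SCCs are the components of the undirected graph $I$ formed by all vertices and the intra-SCC edges. We start with $I=G_0$ and remove edges one at a time as they are reported or deleted.

An edge $e$ is a bridge of $I$ exactly when some bond of $G_0$ meets $I$ in $e$ alone. By Fact 2.1, this means that the ends of $e^*$ are joined by duals of edges already removed from $I$. A union–find structure on the faces of $G_0$ tests this condition.

When a bridge is removed, we search its two sides in lockstep and give a new identifier and list to the side that is finished first. The cost is proportional to the number of vertices and edges on the smaller side, and we charge it to them. The component of a charged element at least halves in size, so the total cost is $O(n\log n)$.

For reachability, all vertices are initially *live*. Each vertex counts the inter-SCC edges of $G$ that enter it from live vertices, and each SCC stores the sum of its counts. At a split we recompute the sum of the finished side and obtain the other sum by subtraction.

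Once the SCCs are up to date, we apply the following rule for as long as possible. If a live SCC has sum zero and does not contain $s$, declare its vertices dead and update the counts along their outgoing edges. Only SCCs that have just been split or whose sum has changed need to be examined. Every vertex dies at most once, so the extra work fits within the bound.

A reachable SCC not containing $s$ is entered by an edge from another reachable SCC. Thus, by induction, no reachable vertex dies. When the rule no longer applies, every live SCC not containing $s$ is entered from another live SCC. Following such edges backwards never repeats an SCC, so it leads to the SCC of $s$. Hence the live vertices are exactly the reachable ones. ∎

## 4 The Structure of Reachability in a Disk

From now on we solve switch-on reachability on an arbitrary planar digraph of size $O(n)$. Loops are reported at once. In linear time we embed the underlying simple graph [8] and extend it to a simple plane triangulation $\Delta$ with at least four vertices. Let $H$ be the digraph on $V(\Delta)$ that has an *arc* $uw$ whenever some input edge $uw$ is on. Each arc runs along an edge of $\Delta$.

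Let $F$ be the set of faces of $\Delta$. It is the vertex set of the simple cubic graph $\Delta^*$, and adjacency and connectivity of faces refer to this graph. For $X\subseteq F$ we use the following notation.

- $\delta(X)$ is the set of edges of $\Delta$ with exactly one incident face in $X$.
- $\partial X$ is the set of their endpoints. Equivalently, it consists of the vertices that lie both on a face in $X$ and on a face outside $X$.
- $H[X]$ consists of the vertices and arcs of $H$ that lie on the boundary of some face in $X$.

We call $X$ a *disk* if both $X$ and $F\setminus X$ are nonempty and connected. By Fact 2.1, $\delta(X)$ is then a simple cycle, and $H[X]$ lies in one of the two closed regions bounded by it.

Fix a disk $X$ and number the vertices of $\partial X$ as $1,\dots,k$ along this cycle. Write $i\leadsto j$ if $i$ reaches $j$ in $H[X]$.

**Definition 4.1.** The *summary* of $X$ consists of the following four entries for each $i\in\partial X$:
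$$
\begin{aligned}
\mathrm{minin}(i)&=\min\{j: j\leadsto i\}, &\qquad \mathrm{maxin}(i)&=\max\{j: j\leadsto i\},\\
\mathrm{minout}(i)&=\min\{j: i\leadsto j\}, &\qquad \mathrm{maxout}(i)&=\max\{j: i\leadsto j\}.
\end{aligned}
$$

All four entries initially equal $i$. They move monotonically as edges are switched on, so each changes fewer than $k$ times.

**Fact 4.2.** *If $a\le b\le c\le d$, $a\leadsto c$ and $b\leadsto d$, then $a\leadsto d$ and $b\leadsto c$.*

*Proof.* It suffices to show that the two given paths share a vertex. This is clear if $a=b$, $b=c$ or $c=d$. Otherwise their endpoints alternate around the cycle $\delta(X)$. Both paths stay weakly on the same side of this cycle, so they meet by the Jordan curve theorem. ∎

Abbreviate $L=\mathrm{minin}$ and $R=\mathrm{maxout}$. Define the *boundary forest* on $\{1,\dots,k\}$ by
$$
\mathrm{parent}(i)=\min\{j>i : L(j)\le i\},
$$
where $i$ is a root if there is no such $j$.

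**Lemma 4.3.** *Let $i\in\partial X$.*

1. *For $j\ge i$, we have $i\leadsto j$ if and only if $L(j)\le i$ and $j\le R(i)$.*
2. *The vertices $j\ge i$ with $i\leadsto j$ form the path in the boundary forest from $i$ up to $R(i)$.*

*Proof.* (1) The two inequalities are necessary by definition. If they hold, then Fact 4.2 applied to $L(j)\le i\le j\le R(i)$ gives $i\leadsto j$.

(2) Let $S=\{j\ge i: L(j)\le i\}$. This set contains $i$ and $R(i)$, and by (1) the vertices in question are its elements up to $R(i)$. It remains to show that the parent of each $p\in S$ is the next element of $S$, if there is one. For this it suffices that, for all $j>p$,
$$
L(j)\le p \iff L(j)\le i .
$$
Since $i\le p$, the equivalence can fail only if $L(p)\le i<L(j)\le p<j$. But then Fact 4.2 applied to $L(p),L(j),p,j$ gives $L(p)\leadsto j$, contradicting the minimality of $L(j)$. ∎

Reversing the numbering exchanges minima and maxima. It gives a second boundary forest, for which Lemma 4.3 describes the vertices $j\le i$ with $i\leadsto j$. Thus the summary decides $i\leadsto j$ in constant time, and the boundary vertices reachable from $i$ form one path in each of the two forests.

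## 5 Maintaining the Summary of a Union of Disks

This section proves the following theorem.

**Theorem 5.1.** *Let a disk $Y$ be the disjoint union of $O(1)$ disks, called its parts, and let $m$ be the sum of $|\partial Z|$ over the parts $Z$. Suppose that whenever a switch-on changes the summaries of the parts, we are given all the changed entries. Then we can maintain the summary of $Y$, and list its changes, in $O(m^2\log m)$ total time.*

Let $U$ be the union of the sets $\partial Z$ over all parts $Z$. Then $\partial Y\subseteq U$ and $|U|\le m$. A *link* is a pair $(u,w)$ such that, for some part $Z$, both vertices lie in $\partial Z$ and $u$ reaches $w$ in $H[Z]$.

**Lemma 5.2.** *A vertex $u\in U$ reaches a vertex $w\in U$ in $H[Y]$ if and only if a sequence of links leads from $u$ to $w$.*

*Proof.* Each link stands for a path in $H[Y]$. Conversely, take a path from $u$ to $w$ in $H[Y]$. Assign each of its arcs to a part $Z$ such that $H[Z]$ contains the arc, and cut the path into maximal runs assigned to the same part.

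Let $x$ be an end of a run assigned to $Z$, so that $x$ lies on a face of $Z$. If $x$ separates two runs, it also lies on a face of another part. If $x$ is $u$ or $w$, then $x\in U$, so it belongs to $\partial Z$ or lies on a face of another part. In every case $x\in\partial Z$. Hence every run gives a link. ∎

It is enough to maintain the entries $\mathrm{maxin}$ of $Y$. The other three kinds of entries come from copies of the same algorithm in which we reverse the numbering of $\partial Y$, the arcs of $H$, or both. Reversing the arcs just exchanges the in-entries and out-entries of all summaries.

We keep a *label* $\lambda(u)$ for every $u\in U$. Initially, when $H$ has no arcs, $\lambda(u)$ is the number of $u$ on $\partial Y$, or $0$ if $u\notin\partial Y$. We also keep our own copies of the two boundary forests of each part, as dynamic trees labelled by $\lambda$. These forests initially have no edges. Finally, we keep a list of *marked* vertices, which is empty between updates. When the summaries of the parts change, we run Algorithm 1.

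> **Algorithm 1** (label propagation).
>
> 1. For each forest, with $i$, $j$, $L$ and $R$ taken in the numbering of that forest:
>    - For each $i$ such that $R(i)$ has grown, mark $i$.
>    - For each $j$ such that $L(j)$ has dropped from $\ell$ to $\ell'$, and each $i$ with $\ell'\le i<\ell$: mark $i$, and make $j$ its parent unless it already has a smaller parent.
> 2. While some vertex $u$ is marked:
>    - Find a link $(u,w)$ with minimum $\lambda(w)$, by one path query in each forest containing $u$.
>    - If $\lambda(w)<\lambda(u)$, set $\lambda(w):=\lambda(u)$ and mark $w$. Otherwise unmark $u$.

**Lemma 5.3.** *When Algorithm 1 stops, $\lambda(w)$ equals the entry $\mathrm{maxin}(w)$ of $Y$ for every $w\in\partial Y$.*

*Proof.* A vertex $j>i$ becomes a candidate for the parent of $i$ exactly when $L(j)$ drops from above $i$ to at most $i$. So step 1 brings the forests up to date. Parents are always larger than their children, so no cycle arises along the way. By Lemma 4.3(2), the queries in step 2 range over exactly the links leaving $u$.

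Call a link $(u,w)$ *violated* if $\lambda(u)>\lambda(w)$. We claim that throughout step 2 the tail of every violated link is marked. By induction, no link was violated before the update. By Lemma 4.3(1), a new link from $i$ to $j$ requires, in one of the forests, that $R(i)$ has grown or that $L(j)$ has dropped from above $i$ to at most $i$. In both cases step 1 marks $i$. In step 2, raising $\lambda(w)$ can newly violate only links leaving $w$, and $w$ is then marked. A vertex is unmarked only if no violated link leaves it. This proves the claim.

When the algorithm stops, labels are therefore nondecreasing along links. No label is below its initial value, so by Lemma 5.2, $\lambda(w)$ is at least the number of every vertex of $\partial Y$ that reaches $w$. On the other hand, labels are only copied along links, and links never disappear. Hence a nonzero $\lambda(w)$ is always the number of a vertex of $\partial Y$ that reaches $w$. ∎

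*Proof of Theorem 5.1.* We count the operations over all updates. In each forest, every $R(i)$ grows fewer than $m$ times, and the second rule of step 1 handles every pair $(i,j)$ at most once. So step 1 performs $O(m^2)$ markings and parent changes.

There are at most $m$ labels, with values in $\{0,\dots,m\}$, so step 2 raises a label at most $m^2$ times. Every other iteration of step 2 removes a mark, which was placed in step 1 or by a raise. Hence step 2 has $O(m^2)$ iterations. Each of them takes $O(1)$ dynamic tree operations, because there are $O(1)$ forests. Theorem 2.4 now gives the time bound, and Lemma 5.3 gives correctness. ∎

## 6 The Complete Data Structure

We apply Theorem 5.1 to every disk in a suitable family.

**Definition 6.1.** A *disk decomposition* of $\Delta$ is a family $\mathcal D$ of $O(n)$ disks, each given by its boundary cycle, with the following properties.

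1. $F\setminus\{f\}\in\mathcal D$ for every face $f$.
2. Every $Y\in\mathcal D$ with more than one face is given as a disjoint union of $O(1)$ smaller members of $\mathcal D$, its *parts*.
3. $\sum_Y m_Y^2=O(n\log n)$, where $m_Y$ is the sum of $|\partial Z|$ over the parts $Z$ of $Y$.

The next lemma is proved in Section 7.

**Lemma 6.2.** *A disk decomposition of $\Delta$ can be computed in $O(n\log n)$ time.*

**Theorem 6.3.** *Switch-on reachability in a planar digraph with $O(n)$ vertices and edges can be solved deterministically in $O(n\log^2 n)$ total time.*

*Proof.* Compute a disk decomposition and order it topologically, so that every disk comes after its parts. We maintain the summaries of all its disks.

After a switch-on, we first recompute the summaries of the two incident faces, in constant time. Whenever a summary changes, we pass the changed entries to the disks that have it as a part, and put those disks in a priority queue. We remove disks from the queue in topological order and update them by Theorem 5.1. Thus the parts of a disk are up to date when it is processed.

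The summaries of the parts of $Y$ undergo $O(m_Y^2)$ entry changes in total. Including queue operations, the time spent on $Y$ is therefore $O(m_Y^2\log n)$. These costs sum to $O(n\log^2 n)$.

To produce the answers, assign each input edge $uw$ that is not a loop to a face $f$ incident to the edge $\{u,w\}$ of $\Delta$. Every edge of $\Delta$ lies on two faces, so $H[F\setminus\{f\}]=H$. The boundary of $F\setminus\{f\}$ consists of the three vertices of $f$. By Lemma 4.3, the summary of this disk decides whether $w$ reaches $u$ in $H$. It changes $O(1)$ times, and each time we test the edges assigned to $f$. This takes $O(n)$ time in total. ∎

Together with Lemmas 3.1 and 3.2, this gives the main result.

**Theorem 6.4.** *Let $G$ be a planar digraph with $n$ vertices and $O(n)$ edges, and let $s$ be a vertex. The SCCs of $G$ and the set of vertices reachable from $s$ can be maintained explicitly and deterministically, under any sequence of edge deletions, in $O(n\log^2 n)$ total time. In particular, strong connectivity queries and queries for reachability from $s$ take constant time.*

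## 7 Constructing a Disk Decomposition

It remains to prove Lemma 6.2. We split $F$ recursively into connected sets and then obtain the disks from their holes.

### 7.1 A Hierarchy of Connected Clusters

We use Miller's theorem in the following dual form.

**Lemma 7.1.** *Let $X\subseteq F$ be connected, with $|X|\ge2$. Suppose its faces have weights in $[0,3]$ of total $W$. In $O(|X|)$ time we can partition $X$ into two nonempty connected sets with $O(\sqrt{|X|})$ edges between them. If $W\ge12$, each set has weight at most $3W/4$.*

*Proof.* Let $J$ be the subgraph of $\Delta^*$ induced by $X$. Its degrees are at most three. If $W<12$, split off a leaf of a spanning tree of $J$. Now let $W\ge12$. If some bridge of $J$ has weight at least $W/4$ on both sides, cut it.

Otherwise, direct every bridge towards its heavier side, and let $C$ be a sink in the tree of 2-edge-connected components of $J$. Every branch attached to $C$ by a bridge weighs less than $W/4$. The component $C$ is not a single vertex, since that would give $W<3+3W/4$. Being bridgeless with degrees at most three, $C$ is 2-connected, and each of its vertices carries at most one branch. Add the weight of each branch to the vertex carrying it. All weights in $C$ are then at most $3+W/4\le W/2$.

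The dual $C^*$ is 2-connected, and its faces correspond to the vertices of $C$ and have size at most three. Subdivide each of its edges once to make it simple, and apply Theorem 2.3. By Fact 2.1, the resulting cycle gives a bond of $C$ with $O(\sqrt{|X|})$ edges and weight at most $2W/3$ on each side. Put each branch on the side of the vertex carrying it. ∎

We build a binary tree of connected sets of faces, called *clusters*. The root is $F$ and the leaves are the single faces. A *hole* of a cluster $X$ is a component of $F\setminus X$. A cluster $X$ at depth $d$ with $|X|\ge2$ is split into two children by Lemma 7.1, using the following weights.

- If $d\equiv0\pmod 3$, every face has weight $1$.
- If $d\equiv1\pmod 3$, the weight of a face is the number of its edges in $\delta(X)$.
- If $d\equiv2\pmod 3$, every hole of $X$ gives one unit of weight to one adjacent face of $X$.

All weights are at most three, because the faces are triangles.

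Let $A$ and $B$ be the children of $X$. Every hole of $X$ is adjacent to $A$ only, to $B$ only, or to both. In the last case we call it *shared*. Since $B$ is connected, the holes of $A$ are the holes of $X$ adjacent to $A$ only, together with one new hole
$$
K_A=B\ \cup\ \bigcup\{\text{holes of }X\text{ adjacent to }B\}. \tag{1}
$$
The same holds with $A$ and $B$ exchanged.

**Lemma 7.2.** *The tree has depth $O(\log n)$, every cluster has at most $14$ holes, and $\sum_X|\delta(X)|^2=O(n\log n)$, where the sum is over all clusters.*

*Proof.* Children are smaller than their parent, and at every third level a cluster with at least $12$ faces shrinks to at most $3/4$ of its size. This bounds the depth.

If a cluster has $h$ holes, each child has at most $h+1$. When $d\equiv2$, every hole that a child inherits has given its weight to that child, so the child has at most $1+\max(11,3h/4)$ holes. By induction, clusters at depths congruent to $0$, $1$ and $2$ have at most $12$, $13$ and $14$ holes, respectively.

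For the last claim, write $b(X)=|\delta(X)|$. For a child $A$ of $X$, let $a(A)=|\delta(A)\cap\delta(X)|$. If $B$ is the other child, then
$$
a(A)+a(B)=b(X),\qquad b(A)=a(A)+O\bigl(\sqrt{|X|}\bigr).
$$
So $a(A)^2+a(B)^2\le b(X)^2$ at every depth. When $d\equiv1$, the numbers $a(A)$ and $a(B)$ are the weights of the children, which gives
$$
a(A)^2+a(B)^2\le\tfrac34\,b(X)^2+144 .
$$

Let $\beta_d$ be the Euclidean norm of the vector of values $b(X)$ at depth $d$. The clusters at one depth are disjoint, so their sizes sum to $O(n)$. The triangle inequality therefore gives
$$
\beta_{d+1}\le\beta_d+O(\sqrt n)\ \text{ for all }d,
\qquad
\beta_{d+1}\le\sqrt{3/4}\,\beta_d+O(\sqrt n)\ \text{ for }d\equiv1 .
$$
Hence $\beta_{d+3}\le\sqrt{3/4}\,\beta_d+O(\sqrt n)$. Since $\beta_0=0$, we get $\beta_d^2=O(n)$ at each of the $O(\log n)$ depths. ∎

### 7.2 From Holes to Disks

*Proof of Lemma 6.2.* For every non-root cluster $A$, put into $\mathcal D$ the hole $K_A$ and its complement $\widehat A=F\setminus K_A$. These $O(n)$ sets are disks by Fact 2.2. The root has no holes, so by (1) and induction, every hole of every cluster belongs to $\mathcal D$. The boundary of a face $f$ is a simple cycle, so $F\setminus\{f\}$ is connected and is the only hole of the leaf $\{f\}$. This proves property 1 of Definition 6.1.

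Let $X$ be a cluster with children $A,B$ and shared holes $P_1,\dots,P_t$, where $0\le t\le14$. By (1), $\widehat A$ consists of $A$ and the holes of $X$ adjacent to $A$ only, and likewise for $\widehat B$. Thus $X$ gives a partition of all faces into at most $16$ members of $\mathcal D$:
$$
F=\widehat A\sqcup\widehat B\sqcup P_1\sqcup\dots\sqcup P_t . \tag{2}
$$
We use these partitions to choose the parts of each $Y\in\mathcal D$.

- *$Y=F\setminus K$ for a hole $K$.* Follow $K$ down the tree for as long as a child inherits it. If we reach a leaf $\{f\}$, then $Y=\{f\}$ needs no parts. Otherwise we stop at a cluster in which $K$ is shared. The parts of $Y$ are the members of (2) other than $K$, and there are at least two of them.
- *$Y=K_A$.* Take (2) for the parent of $A$. If $t\ge1$, the parts of $Y$ are $\widehat B,P_1,\dots,P_t$. If $t=0$, then $Y$ is the disk $\widehat B$, which the first case has already handled.

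This proves property 2.

Every boundary edge of a member of (2) lies in $\delta(A)\cup\delta(B)$ and bounds exactly two members. A disk has as many boundary vertices as boundary edges. So a disk $Y$ that takes its parts from (2) has $m_Y\le2(|\delta(A)|+|\delta(B)|)$. Such a disk is the complement of a member of (2), so each partition serves at most $16$ disks. Property 3 now follows from Lemma 7.2.

For the running time, store with each cluster $X$ the list $\delta(X)$, with every edge tagged by the hole on its other side. In $O(|X|)$ time we can then compute the weights, split $X$, and classify its holes. Within the same time we obtain the tagged lists of the children, the cycles $\delta(K_A)$ and $\delta(K_B)$, and pointers to the members of (2). Each level of the tree thus takes $O(n)$ time, and the whole construction takes $O(n\log n)$ time. ∎
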